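\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\sM}{\mathsf M}
\newcommand{\sn}{\mathsf n}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Mean}{\operatorname*{Mean}}

\title[Optimal Jastrow factors and Barron regularity of every order]
{Optimal Jastrow Factors and Barron Regularity of Every Order for
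Coulombic Many-Electron Wave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best endpoint growth in the spectral Barron scale that a
universal Jastrow factor can produce, and we show that the endpoint disappears
when finitely many factors are allowed. For the cut-off factors of Fournais et
al., Ming and Yu proved that the $\B^{2-\eps}$ norm of the quotient of a
Coulombic eigenfunction $\psi$ is $\mathcal O(\eps^{-2})$, and that two-electron
atoms attain this rate. We add one explicit three-particle term to the factor
and prove that the new quotient satisfies
\[
  \|\phi_*\|_{\B^{2-\eps}}\leq\frac C\eps\|\psi\|_{L^2}
\]
for every atom and molecule. No universal factor gives a better rate. For the
original quotients we compute the coefficient of $\eps^{-2}$ for any number of
electrons and nuclei.

Finally, for every $s<\infty$ we construct finitely many functions
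$G_1,\dots,G_m$, independent of the eigenfunction, the eigenvalue and the nuclear
charges, such that every eigenfunction can be written as
\[
  \psi=G_1u_1+\dots+G_mu_m,\qquad u_1,\dots,u_m\in\B^s(\R^{3N}).
\]
This representation is global and includes all many-particle coalescences.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Consider $N\geq1$ electrons with coordinates $x=(x_1,\dots,x_N)\in\R^{3N}$ in the
field of $L\geq1$ nuclei with charges $Z_\nu>0$, fixed at distinct points
$R_\nu\in\R^3$. The operator
\begin{equation}\label{eq:H}
  H=-\Delta+V,\qquad
  V=-\sum_{i=1}^N\sum_{\nu=1}^L\frac{Z_\nu}{|x_i-R_\nu|}
    +\sum_{i<j}\frac1{|x_i-x_j|},
\end{equation}
is self-adjoint on $H^2(\R^{3N})$. By an eigenfunction we mean a nonzero
$\psi\in H^2(\R^{3N})$ with $H\psi=E\psi$. We impose no permutation symmetry, and
$E$ may be embedded in the essential spectrum. The sets $\{x_i=R_\nu\}$ and
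$\{x_i=x_j\}$ are called collision planes.

Eigenfunctions are locally Lipschitz by a theorem of Kato~\cite{Kato}. Fournais
et al.~\cite{FHHS05} found an explicit factor, the same for all eigenfunctions,
that leaves a $C^{1,1}_{\rm loc}$ quotient, and they showed that no such factor
does better. Near a point that lies on only one collision plane they later
obtained the representation $\psi=\psi^{(1)}+|z|\psi^{(2)}$, where $z$ is the
collision variable and $\psi^{(1)},\psi^{(2)}$ are real analytic~\cite{FHHS09}.
Less is known where several planes meet. The leading behavior at such points is
studied in~\cite{HHS}, and estimates of all orders in weighted Sobolev spaces are
given in~\cite{ACN,AMN}. For two-electron atoms, Fock~\cite{Fock} proposed an
expansion in powers and logarithms of the distance to the triple coalescence; see
also~\cite{Morgan}.

We measure regularity in the spectral Barron spaces. With
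$\widehat u(\xi)=(2\pi)^{-d/2}\int_{\R^d}e^{-\ii x\cdot\xi}u(x)\dd x$ and
$\ip\xi=(1+|\xi|^2)^{1/2}$, the space $\B^s(\R^d)$ consists of the tempered
distributions for which $\widehat u$ is a function and
\[
  \|u\|_{\B^s}=\int_{\R^d}\ip\xi^s|\widehat u(\xi)|\dd\xi<\infty .
\]
Yserentant~\cite{Yserentant} proved that bound states lie in $\B^s$ for $s<1$,
and this range is sharp. More general potentials and mixed weights are treated
in~\cite{MY25,MYmixed}. Ehrlacher~\cite{Ehrlacher} and Ming and Yu~\cite{MY}
showed independently that division by the cut-off factors of~\cite{FHHS05}
extends the range to $s<2$. The present paper finds the optimal behavior at
$s=2$ for one factor, and reaches every $s$ with finitely many.

\subsection{Cut-off Jastrow factors}

Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on
$[2,\infty)$. For $z,x,y\in\R^3$ put $J(z)=\chi(|z|)|z|$,
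$\varrho^2=|x|^2+|y|^2$, and
\[
  q(x,y)=\chi(|x|)\chi(|y|)\,(x\cdot y)\log\varrho^2,\qquad
  q_*(x,y)=\chi(|x|)\chi(|y|)\,\frac{|x|\,|y|\,(x\cdot y)}{\varrho^2}.
\]
The two cut-off factors of~\cite{FHHS05} have the exponents
\begin{align*}
  F_{2,\cut}&=-\frac12\sum_{i,\nu}Z_\nu J(x_i-R_\nu)+\frac14\sum_{i<j}J(x_i-x_j),\\
  F_{3,\cut}&=\frac{2-\pi}{12\pi}\sum_\nu\sum_{i<j}Z_\nu\,q(x_i-R_\nu,x_j-R_\nu).
\end{align*}
We introduce a third one,
\begin{equation}\label{eq:Fstar}
  F_{*,\cut}=-\frac1{16}\sum_\nu\sum_{i<j}Z_\nu\,q_*(x_i-R_\nu,x_j-R_\nu),
\end{equation}
and consider the quotients
\[
  \phi=e^{-F_{2,\cut}}\psi,\qquad \phi_3=e^{-F_{3,\cut}}\phi,\qquad
  \phi_*=e^{-F_{*,\cut}}\phi_3 .
\]
The function $F_{*,\cut}$ is symmetric in the electrons and has bounded second
derivatives. Hence $\phi_*$ has the permutation symmetry of $\psi$ and the
$C^{1,1}_{\rm loc}$ regularity of $\phi_3$.

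\subsection{Main results}

For a continuous function $u$, let $u_{ij\nu}$ be its restriction to
$\{x_i=x_j=R_\nu\}$, regarded as a function of the other $3N-6$ variables. If
$N=2$, this is a number, and Fourier transforms and integrals over $\R^0$ are
omitted. For an almost periodic function $g$ on $\R^3$, we write
$\Mean_\eta g(\eta)$ for the limit of its averages over $\{|\eta|<T\}$ as
$T\to\infty$. Throughout, $0<\eps\leq1/2$.

\begin{theorem}[Main results]\label{thm:main}
Let $\psi$ be an eigenfunction of \eqref{eq:H}. The constants $C$ below depend
only on $N$, $E$, $\chi$, the nuclear data and, in Part~(iv), on $s$.
\begin{enumerate}
\item For all $\eps$ and all $\Lambda\geq1$,
\begin{equation}\label{eq:upper}
  \|\phi_*\|_{\B^{2-\eps}}\leq\frac C\eps\|\psi\|_{L^2},\qquad
  \int_{|\xi|>\Lambda}|\widehat{\phi_*}(\xi)|\dd\xi\leq\frac C{\Lambda^2}\|\psi\|_{L^2}.
\end{equation}
\item The rate $\eps^{-1}$ is optimal among universal factors. Fix $N$, the
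nuclear positions and $Z_2,\dots,Z_L$, and let $Z_1$ be sufficiently large
(arbitrary if $N=L=1$). Then $H$ has two eigenfunctions $\psi_0,\psi_1$ such that,
whenever $\psi_0=Gu_0$ and $\psi_1=Gu_1$ almost everywhere with a locally bounded
function $G$,
\begin{equation}\label{eq:lower}
  \liminf_{\eps\downarrow0}\ \eps\bigl(\|u_0\|_{\B^{2-\eps}}+\|u_1\|_{\B^{2-\eps}}\bigr)>0 .
\end{equation}
\item Let $N\geq2$, and let $u=\phi$ or $u=\phi_3$. Then
$\lim_{\eps\downarrow0}\eps^2\|u\|_{\B^{2-\eps}}=\mathfrak a(u)$, where
\begin{equation}\label{eq:residue}
  \mathfrak a(u)=32\pi\sum_{i<j}\int_{\R^{3N-6}}\Mean_{\eta\in\R^3}
  \Bigl|\sum_{\nu=1}^LZ_\nu e^{-\ii\eta\cdot R_\nu}\,\widehat{u_{ij\nu}}(\zeta)\Bigr|\dd\zeta .
\end{equation}
One has $\mathfrak a(u)=0$ if and only if $\psi$ vanishes on all the sets
$\{x_i=x_j=R_\nu\}$, and then $\|u\|_{\B^{2-\eps}}\leq C\eps^{-1}\|\psi\|_{L^2}$.
For an atom, that is, for $L=1$,
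\begin{equation}\label{eq:atom}
  \Bigl|\|u\|_{\B^{2-\eps}}-\frac{32\pi Z_1}{\eps^2}\sum_{i<j}\|u_{ij1}\|_{\B^0}\Bigr|
  \leq\frac C\eps\|\psi\|_{L^2}.
\end{equation}
\item For every $s\geq0$ there are finitely many bounded continuous functions
$G_1,\dots,G_m$ on $\R^{3N}$, depending only on $s$, $N$ and the nuclear
positions, such that every eigenfunction has a representation
\begin{equation}\label{eq:finite}
  \psi=\sum_{j=1}^mG_ju_j,\qquad
  \|u_j\|_{\B^s}+\|u_j\|_{H^s}\leq C\|\psi\|_{L^2}.
\end{equation}
\end{enumerate}
\end{theorem}

The closest earlier result is \cite[Theorem~1.1]{MY}. It bounds the $\B^{2-\eps}$
norms of $\phi$ and $\phi_3$ by a multiple of $\eps^{-2}$, excludes $\B^2$ for
universal factors, and proves \eqref{eq:atom} for $u=\phi_3$, $N=2$ and $E$ below
the essential spectrum. Parts~(i) and~(ii) show that the double pole belongs to
that particular choice of factor, and that the optimal universal rate is a simple
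pole. Ehrlacher~\cite{Ehrlacher} had found a simple pole for one hydrogenic state
and one prescribed factor. Part~(ii) applies to every factor and every $N$.
Proposition~\ref{prop:lower} gives a condition for \eqref{eq:lower} that does not
require a large charge.

Part~(iii) extends the two-electron asymptotics to all atoms and molecules.
Collisions of three electrons do not contribute to \eqref{eq:residue}, while the
contributions of different nuclei interfere. If $2\leq N<1+\sum_\nu Z_\nu$, the
scalar ground state exists~\cite{Zhislin} and is strictly
positive~\cite{Simon}, so $\mathfrak a(\phi)$ and $\mathfrak a(\phi_3)$ are
positive for it.

Part~(iv) shows that the restriction $s<2$ comes from the use of a single factor.
It is a finite-order counterpart of the representation in~\cite{FHHS09}, valid at
coalescences of any number of particles. The $G_j$ are cut-offs of homogeneous
and log-homogeneous functions of relative coordinates, obtained from finitely
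many Poisson equations on spheres.

Several ingredients come from earlier work. An auxiliary, non-elementary factor
that cancels the squared gradient of the cusp exponent is used in the proof of
the $C^{1,1}$ theorem in~\cite{FHHS05}. The high-frequency Neumann series appears
in \cite{Ehrlacher,MY}, estimates on frequency annuli in~\cite{Ehrlacher}, and
the freezing of the quotient at a triple coalescence in~\cite{MY}.
Differentiation along collision planes goes back to~\cite{FHHS02}, and the
recursion in \S~\ref{sec:finite} is modeled on Fock's.

We collect the Fourier and Poisson estimates in \S~\ref{sec:tools}. The four
parts of Theorem~\ref{thm:main} are then proved in order in
\S\S~\ref{sec:upper}--\ref{sec:finite}. The proof of Part~(iv) uses only
Lemma~\ref{lem:poisson} and can be read independently of the others.

\section{Fourier and Poisson estimates}\label{sec:tools}

We call a function $h$ on $\R^m$ \emph{log-homogeneous of degree $\lambda$} if
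$h(r\omega)=r^\lambda\sum_j(\log r)^jh_j(\omega)$ for $r>0$ and $|\omega|=1$,
where the sum is finite. The $h_j$ are its angular coefficients.

\subsection{Critical multipliers}

A coefficient that depends on only some of the variables has a singular measure
as its Fourier transform. We therefore let $\M^s$ be the space of tempered
distributions $f$ for which $\widehat f$ is a locally finite measure and
$\|f\|_s=\int\ip\xi^s\dd|\widehat f|<\infty$. On $\B^s$ this is the Barron norm.
We call a bounded function $h$ \emph{critical} if $\widehat h$ is a locally
finite measure and
\[
  [h]=\sup_{\Lambda\geq1}|\widehat h|\bigl(\{\Lambda\leq\ip\xi<2\Lambda\}\bigr)<\infty .
\]
Every element of $\M^0$ is critical. Summation over dyadic shells gives
\begin{equation}\label{eq:pole}
  \|h\|_{-\eps}\leq\sum_{j\geq0}2^{-j\eps}[h]\leq\frac C\eps[h].
\end{equation}

\begin{lemma}[Products and collision variables]\label{lem:product}
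Let $s>0$, let $f\in\M^s$, and let $h$ be bounded.
\begin{enumerate}
\item If $h\in\M^{\pm s}$, then $\|hf\|_{\pm s}\leq C\|h\|_{\pm s}\|f\|_s$. In
particular, $e^f\in\M^s$.
\item If $h$ is critical, then so is $hf$, and $[hf]\leq C_s[h]\|f\|_s$.
\item Composition with a surjective affine map preserves criticality and each
space $\M^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ is an absolutely convergent superposition of plane waves,
$\widehat{hf}$ is a constant multiple of
$\int\widehat h(\cdot-\theta)\dd\widehat f(\theta)$. Part~(i) follows from
$\ip{\xi+\theta}^{\pm s}\leq2^{s/2}\ip\xi^{\pm s}\ip\theta^s$. For Part~(ii),
translate the shell $\{\Lambda\leq\ip\xi<2\Lambda\}$ by $-\theta$. The result lies
in $\{\Lambda/2\leq\ip\xi<4\Lambda\}$ if $|\theta|\leq\Lambda/2$, and in
$\{\ip\xi<5|\theta|\}$ otherwise. In both cases its $|\widehat h|$-measure is at
most $C[h]\log(2+|\theta|)\leq C_s[h]\ip\theta^s$. For Part~(iii), the transform
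of $h(\sM x-c)$ is, up to a constant and a phase, the image of $\widehat h$ under
the injective map $\sM^T$, and $\ip{\sM^T\xi}$ is comparable to $\ip\xi$.
\end{proof}

We say that $h$ is locally in $\B^s$ on an open set $\Omega$ if $\theta h\in\B^s$
for all $\theta\in C_c^\infty(\Omega)$. For $s\geq0$, this property is preserved
by multiplication with smooth functions and by composition with surjective affine
maps.

\begin{lemma}[Homogeneous singularities]\label{lem:dyadic}
Let $s\geq0$. Let $h$ be bounded, compactly supported, and locally in $\B^s$ on
$\R^m\setminus\{0\}$.
\begin{enumerate}
\item If $h$ is homogeneous of degree zero near the origin, then $h$ is critical.
\item If $h$ is log-homogeneous of degree $\lambda>s$ near the origin, then
$h\in\B^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a dilation, the homogeneity holds for $|x|\leq2$. Put
$h^{(j)}(x)=(\chi(|x|)-\chi(2|x|))h(2^{-j}x)\in\B^s$. Then
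\[
  h=(1-\chi(|x|))h+\sum_{j\geq0}h^{(j)}(2^jx)\quad\text{in }L^1,
\]
and the first term lies in $\B^s$. In case~(i), $h^{(j)}=h^{(0)}$ for all $j$.
The integral over $\{\Lambda\leq|\xi|<2\Lambda\}$ of the modulus of the transform
of the series is therefore at most
\[
  \sum_{j\geq0}\int_{2^{-j}\Lambda\leq|\xi|<2^{1-j}\Lambda}|\widehat{h^{(0)}}|\dd\xi
  \leq\|h^{(0)}\|_0 .
\]
As $\widehat h$ is also bounded, $h$ is critical. In case~(ii),
$2^{\lambda j}h^{(j)}$ is a polynomial in $j$, whose coefficients lie in $\B^s$ by
interpolation. Since $\|h^{(j)}(2^j\cdot)\|_s\leq2^{js}\|h^{(j)}\|_s$, the series
converges in $\B^s$.
\end{proof}

In particular, on $\R^3$ the functions $z_kz_l/|z|$ are locally in $\B^s$ for
$s<1$, and the functions $|z|z_k$ are locally in $\B^s$ for $s<2$.

\subsection{The Poisson equation with Coulombic sources}

Let $m\geq3$, and let $\sM_a:\R^m\to\R^3$ be a finite nonempty family of linear
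maps with $\sM_a\sM_a^T=I$. Put $v_a(x)=|\sM_ax|^{-1}$ and $v=\sum_av_a$. Then
$v\geq|x|^{-1}$, and $v$ is square integrable on bounded sets and on the unit
sphere. The subtraction in the proof of Part~(ii) below is classical;
see~\cite{Bers}.

\begin{lemma}[Regularity, expansion and solvability]\label{lem:poisson}\leavevmode
\begin{enumerate}
\item Let $2\leq p<\infty$, and let $B'\Subset B$ be balls. If $U\in L^2(B)$,
$f\in L^p(B)$ and $|\Delta U|\leq v|f|$, then
$\|U\|_{W^{1,p}(B')}\leq C(\|U\|_{L^2(B)}+\|f\|_{L^p(B)})$.
\item Let $n\geq0$ be an integer, and let $B$ be a ball centered at the origin.
If $|U|\leq1$ and $|\Delta U|\leq|x|^{n+1/2}v$ on $B$, there is a unique
polynomial $P$ of degree at most $n+1$ with $|U-P|\leq C|x|^{n+3/2}$ on $B$. It
is harmonic, and its coefficients are bounded by $C$.
\item Let $n\geq1$ be an integer. If $f$ is log-homogeneous of degree $n-2$ with
angular coefficients bounded by $Cv$, then $\Delta g=f$ has a continuous
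log-homogeneous solution of degree $n$ on $\R^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $p'\leq2<3$, Hardy's inequality in the variable $\sM_ax$ gives
$\|v_a\theta\|_{L^{p'}}\leq C\|\nabla\theta\|_{L^{p'}}$ for
$\theta\in C_c^\infty(B)$. Thus $\|\Delta U\|_{W^{-1,p}(B)}\leq C\|f\|_{L^p(B)}$,
and the interior estimate for the Laplacian applies.

(ii) Integrating first along $\ker\sM_a$, we obtain, for all $x$ and $t>0$,
\begin{equation}\label{eq:kato}
  \int_{|w|\leq t}|x-w|^{2-m}v_a(w)\dd w
  \leq C\int_{z\in\R^3,\,|z|\leq t}\frac{\mathrm dz}{|\sM_ax-z|\,|z|}\leq Ct .
\end{equation}
Let $\Phi$ be the fundamental solution of $\Delta$. Let $T(x,w)$ be the Taylor
polynomial of order $n+1$ of $x\mapsto\Phi(x-w)$ at $x=0$. It is harmonic in $x$,
and its term of degree $j$ is bounded by $C|x|^j|w|^{2-m-j}$. Set
\[
  U_1(x)=\int_B\bigl(\Phi(x-w)-T(x,w)\bigr)\Delta U(w)\dd w .
\]
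By \eqref{eq:kato} and polar coordinates, the region $|w|\leq2|x|$ contributes at
most
\[
  C|x|^{n+3/2}+C\sum_{j\leq n+1}|x|^j\int_0^{2|x|}r^{n+1/2-j}\dd r\leq C|x|^{n+3/2}.
\]
By Taylor's theorem, the region $|w|>2|x|$ contributes at most
$C|x|^{n+2}\int_{2|x|}^\infty r^{-3/2}\dd r$, which has the same bound. The
function $U-U_1$ is bounded and harmonic on $B$, and we take for $P$ its Taylor
polynomial of order $n+1$. Uniqueness is clear.

(iii) For $g=r^nh(t,\omega)$ with $t=\log r$, the equation reads
\[
  \bigl(\partial_t^2+(2n+m-2)\partial_t+A\bigr)h=r^{2-n}f,\qquad
  A=\Delta_{\mathbb S^{m-1}}+n(n+m-2).
\]
The right-hand side is a polynomial in $t$ with values in
$L^2(\mathbb S^{m-1})$. On the finite-dimensional kernel of $A$ this is an
ordinary differential equation with a polynomial solution. On the orthogonal
complement, $A^{-1}$ is bounded into $H^2$, and a Neumann series in $\partial_t$
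terminates on polynomials. Hence there is a solution $h$ that is a polynomial in
$t$ with values in $H^2(\mathbb S^{m-1})$. No distribution at the origin arises
in $\Delta g$, because $|x|^{-2}g$ and $|x|^{-1}\nabla g$ are locally integrable.
By Part~(i), $g$ is continuous away from the origin. Its angular coefficients are
linear combinations of the functions $g(2^j\omega)$, so they are continuous, and
$g(x)\to0$ as $x\to0$.
\end{proof}

\section{The simple-pole upper bound}\label{sec:upper}

This section proves Theorem~\ref{thm:main}(i). We first show that, modulo
critical functions, the squared gradient of the cusp exponent is a sum of tensor
products of two electron--nucleus angular fields. The Laplacian of
\eqref{eq:Fstar} cancels that sum. All coefficients in the equation for $\phi_*$
are then critical, and the theorem follows from Lemma~\ref{lem:product}.

Write $F=F_{2,\cut}$, $b=\nabla J$ and $\sn(z)=\chi(|z|)z/|z|$, and set
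\begin{equation}\label{eq:D}
  D=\frac14\sum_\nu\sum_{i<j}Z_\nu\,\sn(x_i-R_\nu)\cdot\sn(x_j-R_\nu).
\end{equation}

\begin{proposition}[Structure of the coefficients]\label{prop:coeff}
The functions $F_{3,\cut}$ and $F_{*,\cut}$ belong to $\M^{7/4}$, and
$D\in\M^{-1/4}$. The functions
\[
  \nabla F,\qquad \Delta F-V,\qquad |\nabla F|^2-D,\qquad
  \Delta F_{3,\cut},\qquad \Delta F_{*,\cut}+D
\]
are critical.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:product}(iii), it suffices to examine each profile in its own
collision variables.

\emph{Step 1. Two-particle profiles.}
By Lemma~\ref{lem:dyadic}(i), $b$ and $\sn$ are critical. Hence so is $\nabla F$.
Since $\ip{(k,l)}^{-1/4}\leq\ip k^{-1/8}\ip l^{-1/8}$, \eqref{eq:pole} gives
$D\in\M^{-1/4}$. The function $\Delta F-V$ is a linear combination of copies of
$d_J=\Delta J-2/|z|$. This profile is smooth, vanishes for $|z|\leq1$, and equals
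$-2/|z|$ for $|z|\geq2$. Thus $\Delta d_J\in C_c^\infty$, and
$\widehat{d_J}=-|k|^{-2}\widehat{\Delta d_J}\in L^1(\R^3)$.

\emph{Step 2. The squared gradient.}
Define on $\R^6$
\[
  \gamma(x,y)=\bigl(b(x)-b(y)\bigr)\cdot b(x-y)+b(x)\cdot b(y).
\]
The field $b$ is odd, and
$\nabla_{x_i}F=-\frac12\sum_\nu Z_\nu b(x_i-R_\nu)+\frac14\sum_{j\neq i}b(x_i-x_j)$.
Expanding the square gives
\begin{equation}\label{eq:square}
\begin{aligned}
  |\nabla F|^2={}&\frac14\sum_i\Bigl|\sum_\nu Z_\nu b(x_i-R_\nu)\Bigr|^2
   +\frac18\sum_{i<j}|b(x_i-x_j)|^2\\
  &+\frac18\sum_{i<j<k}\gamma(x_i-x_k,x_j-x_k)
   -\frac14\sum_\nu\sum_{i<j}Z_\nu\,\gamma(x_i-R_\nu,x_j-R_\nu)\\
  &+\frac14\sum_\nu\sum_{i<j}Z_\nu\,b(x_i-R_\nu)\cdot b(x_j-R_\nu).
\end{aligned}
\end{equation}
We have $|b|^2\in C_c^\infty$. For $\mu\neq\nu$, a partition of unity separating
$R_\mu$ from $R_\nu$ writes $b(z-R_\mu)\cdot b(z-R_\nu)$ as a sum of two terms,
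each a translate of $b$ times a $C_c^\infty$ function. Hence the first line of
\eqref{eq:square} is critical. Since $b-\sn\in C_c^\infty$,
Lemma~\ref{lem:product} shows that the last line differs from $D$ by a critical
function.

For the middle line we prove that $\gamma$ is critical. It is compactly
supported, and homogeneous of degree zero near the origin. Away from the origin,
the planes $x=0$, $y=0$ and $x=y$ are disjoint. Near a nonzero point of one of
them, $\gamma$ equals a smooth function plus, respectively,
\[
  b(x)\cdot\bigl(b(x-y)+b(y)\bigr),\qquad
  b(y)\cdot\bigl(b(x)-b(x-y)\bigr),\qquad
  b(x-y)\cdot\bigl(b(x)-b(y)\bigr).
\]
In each case the second factor is smooth and vanishes on the plane. With $z$ the
collision variable, the product is therefore a sum of smooth multiples of
$z_kz_l/|z|$. Thus $\gamma$ is locally in $\B^0$ away from the origin, and
Lemma~\ref{lem:dyadic}(i) applies.

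\emph{Step 3. Three-particle profiles.}
Away from the origin, $q$ is smooth, and $q_*$ is locally a sum of smooth
multiples of $|x|x_k$ or of $|y|y_k$. Lemma~\ref{lem:dyadic}(ii) gives
$q,q_*\in\B^{7/4}(\R^6)$. For a function $f$ of $r=|x|$ and $t=|y|$,
\[
  \Delta\bigl[(x\cdot y)f\bigr]
  =(x\cdot y)\Bigl(f_{rr}+\frac4rf_r+f_{tt}+\frac4tf_t\Bigr).
\]
Taking $f=\log\varrho^2$ and $f=rt/\varrho^2$, we find
\begin{equation}\label{eq:laplacians}
\begin{aligned}
  \Delta\bigl[(x\cdot y)\log\varrho^2\bigr]&=16\,\frac{x\cdot y}{\varrho^2},\\
  \Delta\frac{|x||y|(x\cdot y)}{\varrho^2}
  &=4\,\frac x{|x|}\cdot\frac y{|y|}-20\,\frac{|x||y|(x\cdot y)}{\varrho^4}.
\end{aligned}
\end{equation}
These identities hold in distributions, since both functions are in
$H^2_{\rm loc}$. The terms of $\Delta q$ and $\Delta q_*$ in which a derivative
falls on a cut-off vanish near the origin and belong to $\B^{3/4}$. Consequently
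$\Delta q$ and $\Delta q_*-4\,\sn(x)\cdot\sn(y)$ are compactly supported, locally
in $\B^0$ away from the origin, and homogeneous of degree zero near it. They are
critical by Lemma~\ref{lem:dyadic}(i). Comparing \eqref{eq:Fstar} with
\eqref{eq:D} completes the proof.
\end{proof}

Let $K$ be one of $0$, $F_{3,\cut}$ and $F_{3,\cut}+F_{*,\cut}$, so that
$u=e^{-F-K}\psi$ is $\phi$, $\phi_3$ or $\phi_*$. The exponent $F+K$ belongs to
$W^{1,\infty}\cap H^2_{\rm loc}$. Hence $u\in H^1$, the Leibniz rule applies, and
\begin{equation}\label{eq:conj}
\begin{gathered}
  (1-\Delta)u=2\nabla(F+K)\cdot\nabla u+c_Ku,\\
  c_K=\Delta F-V+|\nabla F|^2+\Delta K+2\nabla F\cdot\nabla K+|\nabla K|^2+E+1 .
\end{gathered}
\end{equation}
Since $\nabla K\in\M^{3/4}$, Proposition~\ref{prop:coeff} and
Lemma~\ref{lem:product} show that $\nabla(F+K)$ is critical. They also show that
$c_K-D$ is critical for the first two choices of $K$, and that $c_K$ itself is
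critical for the third.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We first prove that, for each of the three quotients,
\begin{equation}\label{eq:apriori}
  \|u\|_{\B^{7/4}}\leq C\|\psi\|_{L^2}.
\end{equation}
Let $Tf=(1-\Delta)^{-1}(2\nabla F\cdot\nabla f+c_0f)$, so that $\phi=T\phi$. The
coefficients are bounded and lie in $\M^{-1/4}$. Therefore $T$ maps $H^1$
boundedly into $H^2$ and, by Lemma~\ref{lem:product}(i), $\B^{5/4}$ into
$\B^{7/4}$. Let $\Pi$ be the Fourier projection onto $\{|\xi|>\Lambda_0\}$, with
$\Lambda_0$ so large that $\Pi T$ has norm at most $1/2$ on both $H^1$ and
$\B^{5/4}$. From $\phi=(I-\Pi)\phi+\Pi T\phi$ we obtain
\[
  \phi=\sum_{j\geq0}(\Pi T)^j(I-\Pi)\phi\quad\text{in }H^1 .
\]
By the Cauchy--Schwarz inequality,
$\|(I-\Pi)\phi\|_{\B^{5/4}}\leq C\|\phi\|_{L^2}$, so the series also converges in
$\B^{5/4}$. One more application of $T$ gives \eqref{eq:apriori} for $\phi$. The
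other two cases follow because $e^{-K}\in\M^{7/4}$.

Now $u$ and $\nabla u$ are bounded in $\B^{3/4}$ by $C\|\psi\|_{L^2}$. Applying
Lemma~\ref{lem:product}(ii) to \eqref{eq:conj} yields
\begin{equation}\label{eq:critical}
  \bigl[(1-\Delta)\phi_*\bigr]\leq C\|\psi\|_{L^2},\qquad
  \bigl[(1-\Delta)u-Du\bigr]\leq C\|\psi\|_{L^2}\quad(u=\phi,\phi_3).
\end{equation}
Since $\|u\|_{\B^{2-\eps}}=\|(1-\Delta)u\|_{-\eps}$, the first bound in
\eqref{eq:upper} follows from \eqref{eq:pole}. The second follows by summing over
the shells $\{2^j\Lambda\leq\ip\xi<2^{j+1}\Lambda\}$, $j\geq0$.
\end{proof}

\section{Optimality among universal factors}\label{sec:optimal}

The ratio of two eigenfunctions does not change when both are divided by the same
factor. We show that this ratio has a second-order singularity on a collision
plane, detect the singularity by a finite difference along one line, and then
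construct a suitable pair of eigenfunctions by perturbation.

From now on we write
\begin{equation}\label{eq:planes}
  V=\sum_{a\in\mathcal A}\frac{\sigma_a}{|z_a|},\qquad z_a=\sM_ax-c_a,\qquad
  \sM_a\sM_a^T=I,\qquad \Sigma_a=\{z_a=0\}.
\end{equation}
Here either $z_a=x_i-R_\nu$ and $\sigma_a=-Z_\nu$, or $z_a=(x_i-x_j)/\sqrt2$ and
$\sigma_a=1/\sqrt2$. If $\psi_0,\psi_1$ are eigenfunctions and
$\phi_l=e^{-F}\psi_l$ for $l=0,1$, then $\psi_1/\psi_0=\phi_1/\phi_0$. By
\eqref{eq:apriori}, this ratio is $C^{1,1/2}$ wherever $\psi_0\neq0$.

\begin{proposition}[A criterion for the lower bound]\label{prop:lower}
Let $\psi_0,\psi_1$ be eigenfunctions of $H$. Suppose that there are a point
$x^0\in\Sigma_a$ and a unit vector $e$ normal to $\Sigma_a$ such that
$\psi_0(x^0)\neq0$ and $\partial_e(\psi_1/\psi_0)(x^0)\neq0$. Then
\eqref{eq:lower} holds for all factorizations $\psi_0=Gu_0$, $\psi_1=Gu_1$ with
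$G$ locally bounded.
\end{proposition}

\begin{proof}
By continuity, we may assume that $x^0$ lies on no other collision plane.

\emph{Step 1. Expansion of the ratio.}
Let $w=\psi_1/\psi_0$, and let $E_0,E_1$ be the eigenvalues. Near $x^0$ we have
$\nabla\cdot(\psi_0^2\nabla w)=(E_0-E_1)\psi_0^2w$, and
$F-\frac12\sigma_a|z_a|$ is smooth. With $\omega=\sM_a\nabla w(x^0)$, it follows
that
\[
  \Delta w=-2\Bigl(\nabla F+\frac{\nabla\phi_0}{\phi_0}\Bigr)\cdot\nabla w+(E_0-E_1)w
  =-\sigma_a\frac{z_a}{|z_a|}\cdot\omega+c+\mathcal O(|x-x^0|^{1/2})
\]
for a constant $c$. Since $\Delta(|z|\,z\cdot\omega)=4\,z\cdot\omega/|z|$, we may
apply Lemma~\ref{lem:poisson}(ii), with $n=1$ and center $x^0$, to
\[
  w+\frac{\sigma_a}4|z_a|\,z_a\cdot\omega-\frac c{6N}|x-x^0|^2 .
\]
On the line through $x^0$ in the direction $e$, this gives
\begin{equation}\label{eq:ratio}
  w(x^0+t e)=w_0+w_1t+w_2t^2+\kappa|t|t+\mathcal O(|t|^{5/2}),\qquad
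  \kappa=-\frac{\sigma_a}4\partial_ew(x^0)\neq0 .
\end{equation}

\emph{Step 2. A finite difference.}
Put
\[
  \delta_tf=f(x^0+2te)-2f(x^0+te)+2f(x^0-te)-f(x^0-2te).
\]
This operator annihilates quadratic polynomials. Fourier inversion gives
$|\delta_tf|\leq C\int\min\{1,|t\xi|^3\}|\widehat f(\xi)|\dd\xi$. Hence, uniformly
in $\eps$,
\begin{equation}\label{eq:besov}
  \int_0^\infty t^{\eps-3}|\delta_tf|\dd t\leq C\|f\|_{\B^{2-\eps}} .
\end{equation}
We may assume that $u_0,u_1\in\B^{3/2}\subset C^{1,1/2}$, since otherwise the
sum in \eqref{eq:lower} is infinite. Near $x^0$, the function $G$ is bounded and
$|\psi_0|$ is bounded below. Thus $u_0(x^0)\neq0$, and $u_1=wu_0$ near $x^0$. The
function $f=u_1-w_0u_0$ equals $(w-w_0)u_0$ there, so \eqref{eq:ratio} gives
\[
  f(x^0+te)=(\text{a quadratic polynomial in }t)+\kappa u_0(x^0)|t|t
  +\mathcal O(|t|^{5/2}).
\]
Therefore $\delta_tf=4\kappa u_0(x^0)t^2+\mathcal O(t^{5/2})$ as $t\downarrow0$.
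By \eqref{eq:besov}, $\|u_1-w_0u_0\|_{\B^{2-\eps}}\geq c'/\eps$ for some $c'>0$,
which implies \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $Z=Z_1$. After a translation by $R_1$ and a dilation by $Z$, the operator
$Z^{-2}H$ becomes $H_0+Z^{-1}W_Z$, where
\[
  H_0=\sum_i\Bigl(-\Delta_{x_i}-\frac1{|x_i|}\Bigr),\qquad
  W_Z=\sum_{i<j}\frac1{|x_i-x_j|}-\sum_i\sum_{\nu\geq2}\frac{Z_\nu}{|x_i-Z(R_\nu-R_1)|}.
\]
The functions $f_0=\prod_ie^{-|x_i|/2}$ and $f_1=x_{1,1}e^{|x_1|/4}f_0$ are
eigenfunctions of $H_0$. Their eigenvalues $-N/4$ and $-(N-1)/4-1/16$ lie below
the essential spectrum $[-(N-1)/4,\infty)$. Fix a point $x^0$ with $x_1^0=0$ that
lies on no other collision plane of the limiting configuration, and define
\[
  \mathfrak w(f,g)=\bigl(\tilde f\,\partial_{x_{1,1}}\tilde g
  -\tilde g\,\partial_{x_{1,1}}\tilde f\bigr)(x^0),\qquad \tilde f=e^{|x_1|/2}f,
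  \quad \tilde g=e^{|x_1|/2}g .
\]
Then $\mathfrak w(f_0,f_1)=f_0(x^0)^2\neq0$. If two eigenfunctions satisfy
$\mathfrak w\neq0$, then in one of the two orders they satisfy the hypothesis of
Proposition~\ref{prop:lower}. This settles the case $N=L=1$, where $W_Z=0$.

In general, Hardy's inequality bounds $W_Z:H^1\to L^2$ uniformly in $Z$. Hence
$H_0+Z^{-1}W_Z\to H_0$ in the norm resolvent sense, and the spectral projections
near the two eigenvalues converge in norm. Projecting $f_l$ gives functions
$f_{l,Z}\to f_l$ in $L^2$, each a sum of a bounded number of orthogonal
eigenfunctions with bounded eigenvalues. For every such eigenfunction $f$, the
function $\tilde f$ satisfies, on a fixed ball around $x^0$, an equation
$\Delta\tilde f=|x_1|^{-1}x_1\cdot\nabla_{x_1}\tilde f+c\tilde f$ with a function
$c$ bounded uniformly for large $Z$. Interior $W^{2,p}$ estimates bound
$\tilde f_{l,Z}$ in $C^{1,1/2}$ near $x^0$. Thus $\tilde f_{l,Z}\to\tilde f_l$ in
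$C^1$ there, and $\mathfrak w(f_{0,Z},f_{1,Z})\neq0$ for large $Z$. By
bilinearity, $\mathfrak w\neq0$ for some pair of eigenfunctions.
\end{proof}

\section{The double pole for arbitrary molecules}\label{sec:residue}

This section proves Theorem~\ref{thm:main}(iii). By \eqref{eq:critical}, only the
product $Du$ matters. We freeze $u$ at the triple coalescences, show that
different electron pairs occupy essentially disjoint frequency regions, and
evaluate the remaining integral.

We use the estimates
\begin{equation}\label{eq:nhat}
  |\widehat\sn(k)|\leq C\ip k^{-3},\qquad \nabla\widehat\sn\in L^1,\qquad
  \widehat\sn(k)+2\ii\sqrt{\frac2\pi}\,\frac k{|k|^4}\mathbf 1_{|k|>1}\in L^1;
\end{equation}
see also \cite[Lemma~3.2]{MY}. They hold because the transform of $z/|z|$ is
$-2\ii\sqrt{2/\pi}\,k/|k|^4$ for $k\neq0$, while all derivatives of high order of
$z/|z|-\sn$ and of $z_l(z/|z|-\sn)$ are integrable.

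\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Normalize $\|\psi\|_{L^2}=1$. By \eqref{eq:critical} and \eqref{eq:pole},
\begin{equation}\label{eq:reduce}
  \|u\|_{\B^{2-\eps}}=\|Du\|_{-\eps}+\mathcal O(\eps^{-1}).
\end{equation}
For a given pair $i<j$, write $\xi=(k,l,\zeta)$ with $k=\xi_i$ and $l=\xi_j$.
Then
\[
  \widehat{u_{ij\nu}}(\zeta)=(2\pi)^{-3}\int e^{\ii(k'+l')\cdot R_\nu}
  \widehat u(k',l',\zeta)\dd k'\dd l',
\]
so \eqref{eq:apriori} gives $\int\ip\zeta|\widehat{u_{ij\nu}}|\dd\zeta\leq C$. Put
$A_{ij}(\eta,\zeta)=\sum_\nu Z_\nu e^{-\ii\eta\cdot R_\nu}\widehat{u_{ij\nu}}(\zeta)$.

\emph{Step 1. Freezing.}
The transform of $\sn(x_i-R_\nu)\cdot\sn(x_j-R_\nu)\,u$ is
\[
  (2\pi)^{-3}e^{-\ii(k+l)\cdot R_\nu}\int\widehat\sn(k-k')\cdot\widehat\sn(l-l')\,
  e^{\ii(k'+l')\cdot R_\nu}\,\widehat u(k',l',\zeta)\dd k'\dd l' .
\]
From \eqref{eq:nhat} and
$\ip k^{-\eps}\ip{k-\theta}^{-3}\leq\ip k^{-3-\eps}+\ip{k-\theta}^{-3-\eps}$ we
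obtain
\[
  \int|\widehat\sn(k-\theta)-\widehat\sn(k)|\dd k\leq C|\theta|,\qquad
  \int\ip k^{-\eps}|\widehat\sn(k-\theta)|\dd k\leq\frac C\eps .
\]
We remove the shifts $k'$ and $l'$ from the two factors $\widehat\sn$, one at a
time. The error in $L^1(\ip\xi^{-\eps}\mathrm d\xi)$ is at most
$C\eps^{-1}\|u\|_{\B^1}$. Up to $\mathcal O(\eps^{-1})$ in this norm,
$\widehat{Du}$ therefore equals $\sum_{i<j}m_{ij}$, where
\[
  m_{ij}(\xi)=\tfrac14\,\widehat\sn(k)\cdot\widehat\sn(l)\,A_{ij}(k+l,\zeta).
\]

\emph{Step 2. Separation of the pairs.}
The regions $\Omega_{ij}=\{\min(|k|,|l|)>|\zeta|\}$ are pairwise disjoint, because
on $\Omega_{ij}$ the two largest electron frequencies are $\xi_i$ and $\xi_j$.
Since $\int_{|l|\leq|\zeta|}\ip l^{-3}\dd l\leq C\ip\zeta$,
\begin{equation}\label{eq:outside}
  \int_{\Omega_{ij}^c}\max(1,|k|,|l|)^{-\eps}\ip k^{-3}\ip l^{-3}
  \sup_\eta|A_{ij}(\eta,\zeta)|\dd\xi\leq\frac C\eps .
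\end{equation}
Hence $\|Du\|_{-\eps}=\sum_{i<j}\int_{\Omega_{ij}}\ip\xi^{-\eps}|m_{ij}|\dd\xi
+\mathcal O(\eps^{-1})$.

We now make three changes in each integral, each at a cost of
$\mathcal O(\eps^{-1})$. First, we replace $\widehat\sn$ by its leading term in
\eqref{eq:nhat}, since the difference is integrable. Second, we replace
$\ip\xi^{-\eps}$ by $\max(|k|,|l|)^{-\eps}$. On $\Omega_{ij}\cap\{|k|,|l|>1\}$ the
ratio of these weights lies between $2^{-\eps}$ and $1$, and the integral is
$\mathcal O(\eps^{-2})$. Third, we drop the restriction to $\Omega_{ij}$, using
\eqref{eq:outside}. With \eqref{eq:reduce}, the result is
\begin{equation}\label{eq:formula}
  \|u\|_{\B^{2-\eps}}=\frac{32\pi}{\eps^2}\sum_{i<j}\iint|A_{ij}(k+l,\zeta)|
  \dd\mu_\eps(k,l)\dd\zeta+\mathcal O(\eps^{-1}),
\end{equation}
where
\[
  \mathrm d\mu_\eps=\frac{\eps^2}{16\pi^2}\max(|k|,|l|)^{-\eps}
  \frac{|k\cdot l|}{|k|^4|l|^4}\,\mathbf 1_{|k|,|l|>1}\dd k\dd l .
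\]
This is a probability measure, because
\[
  \int_{\mathbb S^2}\int_{\mathbb S^2}|\omega\cdot\omega'|\dd\omega\dd\omega'=8\pi^2,
  \qquad
  \int_1^\infty\!\!\int_1^\infty\max(r,t)^{-\eps}\frac{\mathrm dr}r\frac{\mathrm dt}t
  =\frac2{\eps^2}.
\]
If $L=1$, then $|A_{ij}|=Z_1|\widehat{u_{ij1}}|$, and \eqref{eq:formula} is
\eqref{eq:atom}.

\emph{Step 3. Several nuclei.}
Let $w\in\R^3\setminus\{0\}$. On $\{|k|>|l|\}$, use polar coordinates $k=r\omega$
and $l=t\omega'$. Integration by parts gives
\[
  \int_1^\infty\Bigl|\int_t^\infty r^{-1-\eps}e^{\ii r\omega\cdot w}\dd r\Bigr|
  \frac{\mathrm dt}t\leq\min\Bigl\{\frac1{\eps^2},\frac2{|\omega\cdot w|}\Bigr\}.
\]
The region $\{|l|>|k|\}$ is symmetric. Dominated convergence in the angles shows
that $\int e^{\ii(k+l)\cdot w}\dd\mu_\eps\to0$. Thus
$\int g(k+l)\dd\mu_\eps\to\Mean g$ for every trigonometric polynomial $g$, and
for every uniform limit of such polynomials. By the Weierstrass theorem this
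includes $g=|A_{ij}(\cdot,\zeta)|$. Dominated convergence in $\zeta$ now turns
\eqref{eq:formula} into \eqref{eq:residue}.

Finally, the $R_\nu$ are distinct, so
\[
  \Mean_\eta|A_{ij}(\eta,\zeta)|
  \geq\Bigl|\Mean_\eta e^{\ii\eta\cdot R_\nu}A_{ij}(\eta,\zeta)\Bigr|
  =Z_\nu|\widehat{u_{ij\nu}}(\zeta)|.
\]
Hence $\mathfrak a(u)=0$ exactly when all $u_{ij\nu}$ vanish, or equivalently when
all $\psi_{ij\nu}$ vanish. In that case \eqref{eq:formula} gives
$\|u\|_{\B^{2-\eps}}=\mathcal O(\eps^{-1})$.
\end{proof}

\section{Regularity of every order with finitely many factors}\label{sec:finite}

This section proves Theorem~\ref{thm:main}(iv) by induction on the number of
collision planes through a point. Along their intersection we expand the solution
to high order in universal log-homogeneous functions. The remainder is small
there, but it is still singular on each plane. After rescaling, however, it meets
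fewer planes, and the induction hypothesis applies. Its high order of vanishing
pays for the rescaling. The remainder solves an inhomogeneous equation, so we run
the induction for systems and include the universal functions among the unknowns.

We keep the notation \eqref{eq:planes}, and put $d=3N$ and
$v_a(x)=|\sM_ax|^{-1}$. For $S\subset\mathcal A$, let $X_S$ be the sum of the
ranges of $\sM_a^T$, $a\in S$. We write $x=(x',y)\in X_S\oplus X_S^\perp$. For
$a\in S$, the function $v_a$ depends only on $x'$. Functions on $X_S$ are
regarded as functions on $\R^d$ that do not depend on $y$.

\subsection{The universal functions}

Fix $S\neq\varnothing$. We define spaces of functions on $X_S$ recursively. Let
$\mathcal P^0=\C$, and let spaces with a negative index be zero. Let
$\mathcal Q^n$ be the span of the products of an element of $\mathcal P^j$ and a
homogeneous polynomial of degree $n-j$, for $0\leq j\leq n$. For $n\geq1$, put
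\begin{align*}
  \mathcal F^n&=\mathcal Q^{n-2}+\sum_{a\in S}v_a\mathcal Q^{n-1},\\
  \mathcal P^n&=\{g\text{ continuous and log-homogeneous of degree }n:
  \ \Delta g\in\mathcal F^n\}.
\end{align*}
These spaces depend only on the maps $\sM_a$.

\begin{lemma}[Properties of the spaces $\mathcal P^n$]\label{lem:P}
For $n\geq1$, the space $\mathcal P^n$ is finite dimensional and invariant under
dilations. It contains the homogeneous harmonic polynomials of degree $n$, and
$\Delta:\mathcal P^n\to\mathcal F^n$ is onto. If $\mathbf p_n$ is a column vector
listing a basis of $\mathcal P^n$, then
\begin{equation}\label{eq:dilation}
  \mathbf p_n(tx')=t^nA_n(\log t)\,\mathbf p_n(x'),\qquad t>0,
\end{equation}
for a matrix $A_n$ with polynomial entries.
\end{lemma}

\begin{proof}
Surjectivity is Lemma~\ref{lem:poisson}(iii). A harmonic function of polynomial
growth is a polynomial, so the kernel of $\Delta$ on $\mathcal P^n$ consists of
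the homogeneous harmonic polynomials of degree $n$. Finite dimensionality and
dilation invariance follow by induction on $n$. For $g\in\mathcal P^n$, the
function $t^{-n}g(t\,\cdot)$ is a polynomial in $\log t$ with values in
$\mathcal P^n$. This gives \eqref{eq:dilation}.
\end{proof}

\subsection{The local representation}

An \emph{$S$-system} is an equation
\[
  \Delta U=\mathcal WU,\qquad \mathcal W=W_0+\sum_{a\in S}v_aW_a,
\]
for a vector-valued $U\in L^2$, where $W_0$ and the $W_a$ are smooth square
matrices of any size. Let $B_r$ be the ball of radius $r$ about the origin of
$\R^d$.

\begin{proposition}[Local representation]\label{prop:local}
Fix an integer $k\geq0$. For each $S\subset\mathcal A$ there is a
finite-dimensional, dilation-invariant space $\mathcal G_S$, with a basis $(g_j)$
of continuous log-homogeneous functions on $X_S$, that has the following
property. Every solution of an $S$-system on $B_1$ with $\|U\|_{L^2(B_1)}\leq1$
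satisfies
\[
  U=\sum_jg_jU_j\quad\text{on }B_{1/4},\qquad \|U_j\|_{C^k(B_{1/4})}\leq C .
\]
The space $\mathcal G_S$ does not depend on the system. The constant $C$ depends
on the system only through its size and bounds for the derivatives of its
coefficients.
\end{proposition}

\begin{proof}
All bounds in this proof are uniform in the sense just stated. For
$S=\varnothing$, take $\mathcal G_S=\C$ and use interior elliptic regularity. Let
$S\neq\varnothing$, and assume the proposition for all proper subsets of $S$. Let
$\mathcal G'=\sum_{S'\subsetneq S}\mathcal G_{S'}$, choose a log-homogeneous basis
$(g_j')$ of it, and let $n_0$ be the largest degree in this basis.

\emph{Step 1. Points away from $\{x'=0\}$.}
Let $\Omega$ be a ball and let $\mathcal K\subset\Omega\setminus\{x'=0\}$ be
compact. We claim that every solution of an $S$-system that is bounded in
$L^2(\Omega)$ satisfies
\begin{equation}\label{eq:away}
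  U=\sum_jg_j'U_j\quad\text{on }\mathcal K,\qquad \|U_j\|_{C^k(\R^d)}\leq C .
\end{equation}
For $x^0\in\mathcal K$, the set $S'=\{a\in S:\sM_ax^0=0\}$ is a proper subset of
$S$. On a small ball around $x^0$, the terms with $a\notin S'$ are smooth and can
be included in $W_0$. Translation by $x^0$ fixes the functions $v_a$, $a\in S'$,
and the elements of $\mathcal G_{S'}$. Dilations preserve $\mathcal G_{S'}$ and
the class of $S'$-systems. The induction hypothesis therefore applies on this
ball. A finite partition of unity gives \eqref{eq:away}.

\emph{Step 2. Derivatives along the intersection.}
Lemma~\ref{lem:poisson}(i) and the Sobolev embedding, applied finitely many times
on shrinking balls, bound $U$ locally in $W^{1,p}$ for every $p<\infty$. Since the
$v_a$ do not depend on $y$, the vector $(U,\nabla_yU)$ solves a larger
$S$-system. By iteration, each $\partial_y^\beta U$ is bounded in $C^{1/2}$ on the
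cylinder
\[
  Q=\{|x'|<1/2,\ |y|<1/2\}\Subset B_1 .
\]
In particular, $\Delta_{x'}U=(\mathcal W-\Delta_y)U$ holds in distributions for
each fixed $y$.

\emph{Step 3. Expansion along the intersection.}
We construct functions $U^{(j)}=C_j(y)\mathbf p_j(x')$, $j\geq0$, with matrices
$C_j$ bounded in $C^\infty$. Write $U^{[n]}=\sum_{j\leq n}U^{(j)}$. Let
$W_0^{(l)}$ and $W_a^{(l)}$ be the terms of degree $l$ in the Taylor expansions
of $W_0$ and $W_a$ in $x'$, and put
\begin{equation}\label{eq:fj}
  f_j=\sum_{a\in S}v_a\sum_{i+l=j-1}W_a^{(l)}U^{(i)}
  +\sum_{i+l=j-2}W_0^{(l)}U^{(i)}-\Delta_yU^{(j-2)} .
\end{equation}
This expression involves only $U^{(0)},\dots,U^{(j-1)}$, and for fixed $y$ its
components lie in $\mathcal F^j$. We claim that the $U^{(j)}$ can be chosen so
that, on $Q$ and for all $n$ and $\beta$,
\begin{equation}\label{eq:expansion}
  \Delta_{x'}U^{(n)}=f_n,\qquad
  |\partial_y^\beta(U-U^{[n]})|\leq C_{n,\beta}|x'|^{n+1/2}.
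\end{equation}
For $n=0$ we have $f_0=0$, and Step~2 allows us to take $U^{(0)}=U(0,y)$. Suppose
that \eqref{eq:expansion} holds up to order $n$. Applying a fixed linear right
inverse of $\Delta:\mathcal P^{n+1}\to\mathcal F^{n+1}$ gives a function
$\widetilde U$ of the required form with $\Delta_{x'}\widetilde U=f_{n+1}$. Then
\[
  \Delta_{x'}(U-U^{[n]}-\widetilde U)=(\mathcal W-\Delta_y)U-\sum_{j\leq n+1}f_j .
\]
By \eqref{eq:fj}, \eqref{eq:expansion} and Taylor's theorem, the right-hand side
and each of its $y$-derivatives are bounded by
\[
  C|x'|^{n+1/2}\sum_{a\in S}v_a+C|x'|^{n-1/2}\leq C|x'|^{n+1/2}\sum_{a\in S}v_a .
\]
Lemma~\ref{lem:poisson}(ii) provides, for each $y$, a harmonic polynomial $P$ in
$x'$ of degree at most $n+1$ such that
\[
  U-U^{[n]}-\widetilde U=P+\mathcal O(|x'|^{n+3/2}).
\]
The polynomial depends linearly and boundedly on the left-hand side, and the
hypotheses of the lemma hold for all $y$-derivatives. Hence the coefficients of
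$P$ are bounded in $C^\infty$, and the estimate may be differentiated in $y$.
Since the left-hand side is $\mathcal O(|x'|^{n+1/2})$, the polynomial $P$ is
homogeneous of degree $n+1$. Taking $U^{(n+1)}=\widetilde U+P$ proves the claim.

\emph{Step 4. The rescaled remainder.}
Fix
\[
  n=n_0+k+2,\qquad \rho=U-U^{[n]}.
\]
Then $\Delta\rho-\mathcal W\rho=\mathcal WU^{[n]}-\Delta U^{[n]}$. By
\eqref{eq:fj} and \eqref{eq:expansion}, the right-hand side equals
\begin{align*}
  &\sum_{a\in S}v_a\sum_{i\leq n}\Bigl(W_a-\sum_{l\leq n-1-i}W_a^{(l)}\Bigr)U^{(i)}\\
  &\qquad+\sum_{i\leq n}\Bigl(W_0-\sum_{l\leq n-2-i}W_0^{(l)}\Bigr)U^{(i)}
  -\Delta_y\bigl(U^{(n-1)}+U^{(n)}\bigr).
\end{align*}
Thus
\begin{equation}\label{eq:rho}
  \Delta\rho=\mathcal W\rho+\sum_{i\leq n}\Bigl(e_{0,i}+\sum_{a\in S}v_ae_{a,i}\Bigr)\mathbf p_i,
\end{equation}
where the matrices $e_{0,i}$ and $e_{a,i}$ are bounded in $C^\infty(Q)$, and
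\[
  e_{a,i}=\mathcal O(|x'|^{n-i}),\qquad e_{0,i}=\mathcal O(|x'|^{(n-1-i)_+}).
\]
Let $r_0=4\sqrt d$, and fix $t_0\leq1/(12r_0)$. For $0<t\leq t_0$ and
$|y_0|\leq1/3$, define on $B_{r_0}$
\[
  \tilde\rho(x',y)=t^{-n}\rho(tx',y_0+ty).
\]
It is bounded by \eqref{eq:expansion}. Under this rescaling, $W_0$ and $W_a$
acquire the factors $t^2$ and $t$. By \eqref{eq:dilation}, the coefficients of
$\mathbf p_i$ and $v_a\mathbf p_i$ in \eqref{eq:rho} become, respectively,
\[
  t^{2-n+i}e_{0,i}(tx',y_0+ty)A_i(\log t),\qquad
  t^{1-n+i}e_{a,i}(tx',y_0+ty)A_i(\log t).
\]
Because of the orders of vanishing, these matrices and each of their derivatives
are bounded by $t$ times a power of $|\log t|$.

By the definition of the spaces $\mathcal P^i$, the vector
$\mathbf p=(\mathbf p_0,\dots,\mathbf p_n)$ solves an $S$-system with polynomial
coefficients. Hence $(\tilde\rho,\mathbf p)$ solves an $S$-system on $B_{r_0}$.
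Its size is fixed, and its coefficients are bounded in $C^\infty$ uniformly in
$t$ and $y_0$. Step~1 therefore applies to $\tilde\rho$, uniformly in $t$ and
$y_0$, on
\[
  \mathcal K_0=\{1/2\leq|x'|\leq2,\ |y|\leq\sqrt d\}.
\]

\emph{Step 5. Summation over the scales.}
Identify $X_S^\perp$ with $\R^{d'}$. Choose a smooth function $\vartheta$,
supported in $\{|y|\leq\sqrt d\}$, whose translates by $\mathbb Z^{d'}$ sum to
one. For $t=2^{-j}t_0$, $j\geq0$, and $y_0\in t\mathbb Z^{d'}$ with
$|y_0|\leq1/3$, put
\[
  \theta_{t,y_0}(x',y)=\bigl(\chi(|x'|/t)-\chi(2|x'|/t)\bigr)\vartheta\bigl((y-y_0)/t\bigr).
\]
On $B_{1/4}\setminus\{x'=0\}$ these functions sum to $\chi_0=\chi(|x'|/t_0)$, so
\begin{equation}\label{eq:split}
  U=(1-\chi_0)U+\chi_0U^{[n]}+\sum_{t,y_0}\theta_{t,y_0}\rho .
\end{equation}
The first term is covered by Step~1. The second is a combination of the entries
of $\mathbf p$ with smooth coefficients. For the third, we scale the
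representation of $\tilde\rho$ on $\mathcal K_0$ back. As in
\eqref{eq:dilation}, each $g_j'(x'/t)$ is a linear combination of the $g_l'(x')$
with coefficients $\mathcal O(t^{-n_0-1})$. Each derivative costs a factor
$t^{-1}$. Therefore
\[
  \theta_{t,y_0}\rho=\sum_lg_l'\,\rho_{l,t,y_0},\qquad
  \|\rho_{l,t,y_0}\|_{C^k(\R^d)}\leq Ct^{n-n_0-1-k}=Ct,
\]
where $\rho_{l,t,y_0}$ is supported in the support of $\theta_{t,y_0}$. For fixed
$t$ these supports have bounded overlap. Since the numbers $t$ are summable, the
series $\sum_{t,y_0}\rho_{l,t,y_0}$ converges in $C^k(\R^d)$, with a bounded sum.
The resulting representation of $U$ extends to $\{x'=0\}$ by continuity. This
proves the proposition with
\[
  \mathcal G_S=\mathcal G'+\mathcal P^0+\dots+\mathcal P^n,
\]
and $n$ depends only on $S$ and $k$.
\end{proof}

\subsection{The global representation}

It remains to cover $\R^{3N}$ by balls on which Proposition~\ref{prop:local}
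applies with uniform constants. For $S\subset\mathcal A$, write
$\Sigma_S=\bigcap_{a\in S}\Sigma_a$, with $\Sigma_\varnothing=\R^d$.

\begin{lemma}[Uniform covering]\label{lem:cover}
There is $r_*>0$ with the following property. For each $x\in\R^d$ there are
$S\subset\mathcal A$, $x^0\in\Sigma_S$ and $r\in[r_*,1]$ such that
$|x-x^0|\leq r/8$ and $\operatorname{dist}(x^0,\Sigma_a)\geq2r$ for all
$a\notin S$.
\end{lemma}

\begin{proof}
The affine maps $x\mapsto(z_a(x))_{a\in S}$ are finite in number and have closed
ranges. Hence there are $c_0\in(0,1]$ and $C_0\geq1$ such that, if
$|z_a(x)|\leq t\leq c_0$ for all $a\in S$, then $\Sigma_S\neq\varnothing$ and
$\operatorname{dist}(x,\Sigma_S)\leq C_0t$. Among the numbers
$t=c_0(20C_0)^{-j}$, $1\leq j\leq|\mathcal A|+1$, there is one for which
$(t,20C_0t]$ contains none of the distances $|z_a(x)|$. Take
$S=\{a:|z_a(x)|\leq t\}$ and $r=8C_0t$, and let $x^0$ be the point of $\Sigma_S$
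nearest to $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Fix an integer $k>s+d/2$, so that $H^k(\R^d)$ embeds into $\B^s\cap H^s$. Let
$P_S$ be the orthogonal projection onto $X_S$. For each $S$ with
$\Sigma_S\neq\varnothing$ and each element $g$ of the basis of $\mathcal G_S$, set
\[
  G(x)=\chi\bigl(|P_S(x-x^0)|\bigr)\,g\bigl(P_S(x-x^0)\bigr),\qquad x^0\in\Sigma_S .
\]
This does not depend on the choice of $x^0$, because $\Sigma_S=x^0+X_S^\perp$. We
obtain a finite list $G_1,\dots,G_m$ of bounded continuous functions that involves
neither the charges nor $E$.

Let $(\theta_\lambda)$ be a smooth partition of unity formed by the lattice
translates of one function, with $\theta_\lambda$ supported in the ball of radius
$r_*/8$ about the lattice point $\lambda$. Apply Lemma~\ref{lem:cover} at
$\lambda$. Then $\theta_\lambda$ is supported in $B(x^0,r/4)$, and
$B(x^0,r)\subset B(\lambda,2)$. The function $U(x)=\psi(x^0+rx)$ solves a scalar
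$S$-system on $B_1$, with $W_a=r\sigma_a$ and with $W_0$ bounded in $C^\infty$
uniformly in $\lambda$. Proposition~\ref{prop:local} and the dilation invariance
of $\mathcal G_S$ give
\[
  \theta_\lambda\psi=\sum_{j=1}^mG_ju_{j,\lambda},\qquad
  \|u_{j,\lambda}\|_{C^k(\R^d)}\leq C\|\psi\|_{L^2(B(\lambda,2))},
\]
with $u_{j,\lambda}$ supported in the support of $\theta_\lambda$. Put
$u_j=\sum_\lambda u_{j,\lambda}$. The balls $B(\lambda,2)$ have bounded overlap,
so
\[
  \|u_j\|_{H^k}^2\leq C\sum_\lambda\|\psi\|_{L^2(B(\lambda,2))}^2\leq C\|\psi\|_{L^2}^2 .
\]
This proves \eqref{eq:finite}.
\end{proof}

\section{Concluding remarks}

With one universal factor, the best possible growth of the $\B^{2-\eps}$ norm is
$\eps^{-1}$, and the explicit term \eqref{eq:Fstar} achieves it. Without that term
a double pole is present exactly when the wave function does not vanish on all
electron--electron--nucleus coalescence sets, and \eqref{eq:residue} gives its
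coefficient. With finitely many factors there is no finite threshold.

The last statement can be expressed in terms of the inputs of a neural network.
Let $\theta\in C_c^\infty(\R^m)$ equal one on the range of
$\mathbf G=(G_1,\dots,G_m)$, where the $G_j$ are chosen real by separating real
and imaginary parts. Then \eqref{eq:finite} gives
\[
  \psi(x)=\mathcal U(x,\mathbf G(x)),\qquad
  \mathcal U(x,t)=\theta(t)\sum_jt_ju_j(x)\in\B^s(\R^{3N+m}).
\]
After a fixed list of features is added to the coordinates, every eigenfunction
is thus a Barron function of the prescribed order. We have not estimated $m$ or
the constant in \eqref{eq:finite}, so this does not by itself give a complexity
bound that is uniform in $N$.

Two questions remain open here. Our list of factors grows with $s$, and for
$N\geq2$ we do not know whether one finite list serves for all $s$ at once. Also,
we have verified the hypothesis of Proposition~\ref{prop:lower} only for
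hydrogenic atoms and, for each $N$ and each nuclear geometry, when one charge is
large. It would be of interest to verify it for every neutral molecule.

\end{document}
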